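# A short proof of exponential stability of the spherical gas bubble, for data of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Weinstein proved that the manifold of spherical equilibria in Prosperetti's model of a gas bubble attracts nearby radial solutions exponentially fast. We give a short direct proof, using one integration by parts, Jensen's inequality, the maximum principle and standard parabolic theory. The proof needs no smallness assumption: every radial solution is global and converges exponentially.

## 1. The result

A gas of radial density $\rho(x,t)$ and uniform pressure $p(t)$ fills a ball $B_{R(t)}\subset\mathbb R^3$ in an incompressible liquid. With $r=|x|$ and $p=G\rho|_{r=R}$, Prosperetti's model [P], in the form [LW1, (5.1)], is

$$\rho_t=k\,\Delta\log\rho+\frac{\dot p}{\gamma p}\Big(\rho+\frac r3\rho_r\Big)\quad\text{in }B_{R(t)},\tag{1a}$$

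$$\dot R=-k\,\frac{\rho_r}{\rho^2}\Big|_{r=R}-\frac{R\dot p}{3\gamma p},\tag{1b}$$

$$\rho_l\Big(R\ddot R+\frac32\dot R^2\Big)+4\mu\frac{\dot R}R=p-p_\infty-\frac{2\sigma}R.\tag{1c}$$

The constants satisfy $k,G,\rho_l,p_\infty>0$, $\gamma>1$ and $\sigma,\mu\ge0$. In the notation of [LW1], $k=\kappa/(\gamma c_v)$ and $G=\mathscr R_gT_\infty$.

Let $B$ be the unit ball, fix $0<\alpha<\frac12$, and put $\bar\rho(y,t)=\rho(R(t)y,t)$. The state and its norm are

$$z=(\bar\rho,R,\dot R),\qquad \|z\|=\|\bar\rho\|_{C^{2+2\alpha}(\bar B)}+|R|+|\dot R|.$$

For each mass $M>0$ there is one equilibrium $z_*=(\rho_*,R_*,0)$, determined by

$$\tfrac{4\pi}3R_*^3\rho_*=M,\qquad G\rho_*=p_\infty+2\sigma/R_*.$$

These equilibria form the manifold $\mathcal M_*$.

### Previous results

Biro and Velázquez [BV] treated $\mu=0$. They proved local well-posedness, an energy dissipation law, and Lyapunov stability under small mass-preserving perturbations.

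The main theorem of Lai and Weinstein [LW1, Theorem 6.7] gives $\eta>0$ such that, if $\operatorname{dist}(z(0),\mathcal M_*)\le\eta$, then $\operatorname{dist}(z(t),\mathcal M_*)$ decays exponentially. Their proof starts from [BV] and first obtains convergence without a rate. It then expands in Dirichlet eigenfunctions, locates the zeros of a meromorphic function, applies the Gearhart–Prüss theorem, and develops a center manifold theory for fully nonlinear systems. Hao, Luo and Yang [HLY] follow this route for a bounded liquid.

The sequel [LW2] refines the linear decay rates. It also gives an energy argument for the linearized problem, which yields no rate. All these nonlinear stability results are for small data, and [LW2, §1.3] asks whether large radial perturbations converge or can form singularities.

### What is new

By a *solution* we mean a radial solution with $\rho,R>0$, $p\in C^1$, $R\in C^2$, and $\bar\rho$ in the parabolic Sobolev space $W^{2,1}_6$ on compact time intervals. This includes the solutions of [BV, LW1], for which $\bar\rho$ is $C^{2+2\alpha,1+\alpha}$ up to $t=0$.

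**Theorem.** *Let $z_0=(\bar\rho_0,R_0,\dot R_0)$, where $\bar\rho_0\in C^{2+2\alpha}(\bar B)$ is radial and positive, $R_0>0$ and $\dot R_0\in\mathbb R$. Let $z_*$ be the equilibrium of the same mass. Then (1) has a unique solution with $z(0)=z_0$. It is global, it is classical for $t>0$, and*

$$\|z(t)-z_*\|\le C\,\|z_0-z_*\|^{\lambda}\,e^{-ct}\qquad(t\ge1).\tag{2}$$

*If $\bar\rho$ is $C^{2+2\alpha,1+\alpha}$ up to $t=0$, then (2) holds for all $t\ge0$. Here $\lambda\in(0,1)$ depends only on $\alpha$. The constants $c,C>0$ depend only on $\alpha$, the constants in (1), and an upper bound for*

$$\|\log\bar\rho_0\|_{C^{2+2\alpha}}+|\log R_0|+|\dot R_0|.$$

This contains [LW1, Theorem 6.7], with one $\eta$ for the whole manifold. Indeed, $\rho_*\ge p_\infty/G$ on $\mathcal M_*$, so any $\eta<p_\infty/G$ forces $\bar\rho_0>0$. Since $z_*$ depends continuously on the mass, (2) also gives Lyapunov stability of each equilibrium in the class of [LW1]. The theorem answers the large-data question of [LW2] as well.

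The proof rests on a single weighted identity, (7) below. With weight $1$ it gives the energy law of [BV] and [LW1, Proposition 7.4], in a form where global coercivity is just Jensen's inequality. With a weight vanishing at the bubble wall it gives the damping of $\dot R$, even when $\mu=0$.

Adding cross terms to an energy is a classical device [HZ, V], as are mass coordinates and boundary barriers. The final interpolation step is also noted in [LW2]. No result of [BV, LW1, LW2, HLY] is used.

## 2. Standard tools and the local solution

We quote two pieces of general theory.

**Local existence** (Clément–Li, Prüss; see [KPW, Theorem 2.1 and Remark 2.3]). Let $X_1\subset X_0$ be densely embedded Banach spaces, and let $\mathcal V$ be open in $(X_0,X_1)_{5/6,6}$. Let $(\mathbf A,\mathbf F):\mathcal V\to\mathcal B(X_1,X_0)\times X_0$ be locally Lipschitz. Suppose each $\mathbf A(w)$ has maximal $L^6$-regularity on bounded intervals. Then, for each initial value in $\mathcal V$, the equation $\dot w+\mathbf A(w)w=\mathbf F(w)$ has a unique local solution in $W^{1,6}(X_0)\cap L^6(X_1)\cap C(\mathcal V)$. The existence time is locally uniform in the initial value.

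**Linear estimates** [LSU]. Write $\mathcal C^\beta(I)$ for $C^{\beta,\beta/2}(\bar B\times I)$, with norm $|\cdot|_\beta$. Let $0<\tau<T\le\infty$ and $0<\beta<1$. Suppose $w$ is $W^{2,1}_6$ on compact subintervals of $[0,T)$ and solves

$$w_t=\mathcal Aw+\mathbf b\cdot\nabla w+g,\qquad w|_{\partial B}=0.$$

Assume that $A>0$ and that $A$, $1/A$, $\mathbf b$, $g$, $w$ and $\|w(\cdot,0)\|_{C^2}$ are bounded.

* **(P1)** (De Giorgi–Nash; Theorem III.10.1.) If $\mathcal Aw=\operatorname{div}(A\nabla w)$, then $w$ is bounded in $\mathcal C^{\beta_0}[0,T)$ for some $\beta_0>0$.
* **(P2)** (Sobolev estimates; Theorem IV.9.1 and Lemma II.3.3.) If $\mathcal Aw=A\Delta w$ and $A$ is bounded in some $\mathcal C^{\beta_0}[0,T)$, then $w$ and $\nabla w$ are bounded in $\mathcal C^\beta[0,T)$.
* **(P3)** (Schauder; Theorem IV.5.2.) If $\mathcal Aw=A\Delta w$ and $A,\mathbf b,g$ are bounded in $\mathcal C^\beta[0,T)$, then $w$ is bounded in $\mathcal C^{2+\beta}[\tau,T)$. If also $w\in\mathcal C^{2+\beta}[0,\tau]$, then $|w|_{2+\beta}\le C(\|w(\cdot,0)\|_{C^{2+\beta}}+|g|_\beta)$ on $[0,\tau]$.

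These bounds depend only on the assumed bounds, the exponents and $\tau$. They do not depend on $T$, because the cited theorems are applied on time windows of length $\tau$, with a cutoff in $t$.

**The local solution.** Put

$$K=kG,\qquad\delta=1-\frac1\gamma,\qquad\theta=\frac p{G\rho},\qquad\phi=\log\theta,\qquad f=\delta\,\frac{\dot p}p.$$

Thus $\theta$ is the normalized temperature, and $\phi=0$ at $r=R$. For $u(y,t)=\phi(Ry,t)$, equations (1a) and (1b) become

$$u_t=ae^u\Delta u+b\,y\cdot\nabla u+f,\qquad u|_{\partial B}=0,\qquad\dot p=pf/\delta,\tag{3}$$

where

$$a=\frac K{pR^2},\qquad b=a\,\partial_\nu u|_{\partial B},\qquad f=3(\gamma-1)\Big(b-\frac{\dot R}R\Big).\tag{4}$$

Read $\partial_\nu u|_{\partial B}$ as its mean over $\partial B$. Then (3), (4) and (1c) form a quasilinear system for $(u,p,R,\dot R)$, with

$$X_0=L^6\times\mathbb R^3,\qquad X_1=(W^{2,6}\cap W_0^{1,6})\times\mathbb R^3,\qquad\mathbf A=\operatorname{diag}(-ae^u\Delta,0,0,0).$$

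The set $\mathcal V$ is given by $u\in W^{5/3,6}(B)$, $u|_{\partial B}=0$ and $p,R>0$. The Lipschitz hypothesis holds because $W^{5/3,6}(B)\subset C^1(\bar B)$. Maximal regularity holds because $ae^u$ is positive and continuous [LSU, Theorem IV.9.1].

We obtain a unique solution on a maximal interval $[0,T)$. By uniqueness it is radial. Since $u\in W^{2,1}_6$, both $u$ and $\nabla u$ are Hölder continuous on compact time intervals. Hence $f$ is continuous on $[0,T)$, and by (P3) the solution is classical up to the wall for $t>0$.

From now on $c,C>0$, and the constants in $O(\cdot)$ and $\asymp$, have the dependence stated in the Theorem. In particular, they do not depend on $t$ or $T$.

## 3. One identity

Define the gas velocity and the material derivative by

$$v=\frac Kp\nabla\theta-\frac{\dot p}{3\gamma p}\,x,\qquad D=\partial_t+v\cdot\nabla.$$

Equations (1a) and (1b) say exactly that $\rho_t+\operatorname{div}(\rho v)=0$, and that $v\cdot\nu=\dot R$ on the wall. So the mass $M$ is constant. The mass fraction and mass average,

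$$m(x,t)=\frac1M\int_{B_{|x|}}\rho,\qquad\langle g\rangle=\frac1M\int_{B_R}g\rho,$$

satisfy $Dm=0$ and $\frac d{dt}\langle g\rangle=\langle Dg\rangle$. Moreover,

$$D\phi=\frac{\dot p}p+\operatorname{div}v=\frac Kp\Delta\theta+f.\tag{5}$$

Put $V=\frac{4\pi}3R^3$, $N=GM$ and $\Theta=\langle\theta\rangle=pV/N$. The condition $v\cdot\nu=\dot R$ gives

$$K\int_{\partial B_R}\partial_\nu\theta=p\dot V+\frac{V\dot p}\gamma=\frac N\gamma\dot\Theta+\delta p\dot V.\tag{6}$$

For a smooth weight $\chi=\chi(m)$ with $\langle\chi\rangle=\int_0^1\chi\,dm=1$, define

$$J_\chi=\langle\chi\phi\rangle-\delta\log\Theta.$$

We have $\frac d{dt}(\delta\log\Theta)=f+\delta\dot V/V$, so $f$ cancels when we differentiate $J_\chi$ using (5). Since $N\rho/M=p/\theta$,

$$N\dot J_\chi=K\int_{B_R}\chi\frac{\Delta\theta}\theta-\delta N\frac{\dot V}V.$$

Integrating by parts and using (6), we obtain

$$\boxed{\;N\dot J_\chi=K\int_{B_R}\big(\chi|\nabla\phi|^2-\nabla\chi\cdot\nabla\phi\big)+\chi(1)\Big(\frac N\gamma\dot\Theta+\delta p\dot V\Big)-\delta N\frac{\dot V}V.\;}\tag{7}$$

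We write $q=\|\nabla\phi\|_{L^2(B_R)}$ and $\|\phi\|_2=\|\phi\|_{L^2(B_R)}$.

## 4. The weight $\chi=1$: uniform bounds

The function $h(s)=s-1-\log s$ is convex and nonnegative. Set

$$H=\frac{\Theta-1}\gamma-J_1=\langle h(\theta)\rangle-\delta\,h(\Theta).$$

Jensen's inequality gives $h(\Theta)\le\langle h(\theta)\rangle$, so

$$\frac1\gamma h(\Theta)\le\frac1\gamma\langle h(\theta)\rangle\le H\le\langle h(\theta)\rangle.\tag{8}$$

Identity (7) with $\chi=1$ reads

$$N\dot H=-Kq^2-\delta\,(p-N/V)\,\dot V.\tag{9}$$

Next let $W(R)=p_\infty V+4\pi\sigma R^2-N\log V$. Then $W\to\infty$ as $R\to0$ or $R\to\infty$, and

$$W'=4\pi R^2\Big(p_\infty+\frac{2\sigma}R-\frac NV\Big),\qquad W''=8\pi p_\infty R+8\pi\sigma+\frac{3N}{R^2}>0.$$

The unique minimizer of $W$ is therefore $R_*$. Equation (1c) becomes

$$\rho_l\Big(R\ddot R+\frac32\dot R^2\Big)+4\mu\frac{\dot R}R+\frac{W'(R)}{4\pi R^2}=p-\frac NV=\frac NV(\Theta-1).\tag{10}$$

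Define the energy

$$E=\frac N\delta H+2\pi\rho_lR^3\dot R^2+\big(W(R)-W(R_*)\big).$$

Multiplying (10) by $\dot V=4\pi R^2\dot R$ and using (9), we find

$$\dot E=-\frac K\delta q^2-16\pi\mu R\dot R^2.\tag{11}$$

All three terms of $E$ are nonnegative, however large the data.

**Lemma 1.** *On $[0,T)$ we have $c\le R,\Theta,p,\theta,\rho\le C$ and $|\dot R|+|\ddot R|\le C$.*

*Proof.* By (11), each term of $E$ is at most $E(0)\le C$. The third term bounds $R$ above and below. The second then bounds $\dot R$. By (8), the first bounds $\Theta$ above and below, and hence also $p=N\Theta/V$. Equation (10) bounds $\ddot R$.

By (5), the entropy $s=\phi-\delta\log p$ satisfies

$$Ds=\frac{K\theta}p\big(\Delta s+|\nabla s|^2\big).$$

By the maximum principle, $|s|$ is bounded by its initial values and its wall values $\delta|\log p|\le C$. Hence $|\phi|\le C$. This gives the bounds on $\theta=e^\phi$ and $\rho=p/(G\theta)$. ∎

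## 5. The weight $\chi=2(1-m)$: exponential decay

Put $\xi=R-R_*$. Lemma 1, (8), $W''>0$ and Poincaré's inequality give

$$E\asymp\|\phi\|_2^2+\dot R^2+\xi^2,\qquad|\Theta-1|\le C\|\phi\|_2,\qquad\|\phi\|_2\le Cq.\tag{12}$$

**Lemma 2.** *$E(t)\le CE(0)e^{-ct}$ on $[0,T)$.*

*Proof.* Let $J=J_\chi$ with $\chi=2(1-m)$. By (12), $|J|\le C\|\phi\|_2\le Cq$. Since $\chi(1)=0$ and $|\nabla\chi|=8\pi r^2\rho/M\le C$, identity (7) gives

$$\dot J=-\frac{3\delta}R\dot R+O(q+q^2).$$

By (10), (12) and the mean value theorem for $W'$,

$$\ddot R=-\omega(t)\,\xi+O(q+|\dot R|),\qquad c\le\omega\le C.$$

For $0<\varepsilon<1$ let $Y=\dot R\,(J+\varepsilon\xi)$. Using $|\dot R|q^2\le Cq^2$, we get

$$\begin{aligned}\dot Y&=\dot R\dot J+\varepsilon\dot R^2+\ddot RJ+\varepsilon\xi\ddot R\\&\le-(c-\varepsilon)\dot R^2-c\varepsilon\xi^2+C\varepsilon|\xi||\dot R|+Cq\big(q+|\dot R|+|\xi|\big),\end{aligned}$$

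with $c,C$ independent of $\varepsilon$. Now

$$C\varepsilon|\xi||\dot R|\le\frac{c\varepsilon}2\xi^2+\frac{C^2\varepsilon}{2c}\dot R^2.$$

Fix $\varepsilon$ small and apply Young's inequality to the terms containing $q$. With new constants,

$$\dot Y\le-c(\dot R^2+\xi^2)+Cq^2,\qquad|Y|\le CE.$$

For a large constant $\Lambda$, the functional $\mathcal L=\Lambda E+Y$ therefore satisfies $\mathcal L\asymp E$. By (11) and (12),

$$\dot{\mathcal L}\le-c\,(q^2+\dot R^2+\xi^2)\le-c'\mathcal L$$

for some $c'>0$. Integrating proves the lemma. ∎

## 6. Global existence and decay in the Hölder norm

To apply the linear estimates to (3), we need one more bound.

**Lemma 3.** *$|f|\le C$ on $[0,T)$.*

*Proof.* Use $(m,t)$ as coordinates, so that $D=\partial_t$ and $\partial_r=(4\pi r^2\rho/M)\,\partial_m$. Then $\frac Kp\theta_r=\frac{4\pi k}Mr^2\phi_m$. Equation (5) becomes

$$\phi_t-A_2\phi_{mm}-A_1\phi_m=f,\qquad A_2=\frac{16\pi^2k\rho r^4}{M^2},\qquad A_1=\frac{16\pi kr}M\ge0,$$

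and (1b) becomes

$$\frac{Rf}{3(\gamma-1)}=\frac{4\pi kR^2}M\,\phi_m(1,t)-\dot R.\tag{13}$$

For $m\ge\frac12$, the bound $\rho\le C$ gives $r\ge c$. So there are constants $c_0,C_0>0$ such that, in this region,

$$A_2\ge c_0,\qquad|\phi|\le C_0,\qquad|\phi(m,0)|\le C_0(1-m).$$

Fix $T'<T$ and let $F=\max_{[0,T']}|f|$. Define $\ell\in(0,\frac12]$ by $\ell^{-2}=4+F/(2c_0C_0)$. On $[1-\ell,1]\times[0,T']$ take the barrier

$$\psi=C_0(2\zeta-\zeta^2),\qquad\zeta=\frac{1-m}\ell\in[0,1].$$

Since $\psi\ge C_0\zeta$, we have $\psi\ge|\phi|$ on the parabolic boundary. Since $\psi_m\le0$,

$$\psi_t-A_2\psi_{mm}-A_1\psi_m\ge2c_0C_0\ell^{-2}>F.$$

The maximum principle gives $|\phi|\le\psi$. Both functions vanish at $m=1$, so

$$|\phi_m(1,t)|\le2C_0/\ell\le C(1+\sqrt F).$$

By (13), $F\le C(1+\sqrt F)$. Hence $F\le C$, independently of $T'$. ∎

**Proof of the Theorem.**

*Regularity.* Fix $\beta=\alpha+\frac12\in(2\alpha,1)$ and $\tau\in(0,T)$. The Hölder bounds in this step may depend on $\tau$. By Lemmas 1 and 3 and by (4), the functions $u,a,1/a,b,f$ are bounded, and $a$ and $\dot R/R$ are uniformly Lipschitz in $t$. The function $w=e^{-u}-1$ solves

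$$w_t=\operatorname{div}(ae^u\nabla w)+b\,y\cdot\nabla w-fe^{-u},\qquad w|_{\partial B}=0.$$

By (P1), $w$ is bounded in a Hölder norm, and hence so is $ae^u$. By (P2) applied to (3), $u$ and $\nabla u$ are bounded in $\mathcal C^\beta[0,T)$. By (4), so are $ae^u$, $b$ and $f$. By (P3), $u$ is bounded in $\mathcal C^{2+\beta}[\tau,T)$.

*Global existence.* This bound and Lemma 1 keep $(u,p,R,\dot R)$ in a compact subset of $\mathcal V$ for $\tau\le t<T$. The local existence time is uniform on that subset, so $T=\infty$. We now take $\tau=1$.

*Decay for $t\ge1$.* Put $e_0=\|z_0-z_*\|$, and note that $e_0\le C$. Since $u(\cdot,0)=\log\bar\rho_0|_{\partial B}-\log\bar\rho_0$, we have $\|u(\cdot,0)\|_{C^{2+2\alpha}}\le Ce_0$. Thus $E(0)\le Ce_0^2$ by (12). Lemma 2, (10), (12) and $p=N\Theta/V$ now give

$$\|u\|_{L^2(B)}+|R-R_*|+|\dot R|+|\ddot R|+|p-G\rho_*|\le Ce_0e^{-ct}\qquad(t\ge0).\tag{14}$$

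We use the standard interpolation inequality

$$\|u\|_{C^{2+2\alpha}}\le C\|u\|_{L^2}^\lambda\|u\|_{C^{2+\beta}}^{1-\lambda},\qquad\lambda=\frac{\beta-2\alpha}{\beta+7/2}.$$

It yields $\|u(\cdot,t)\|_{C^{2+2\alpha}}\le Ce_0^\lambda e^{-ct}$ for $t\ge1$. Since $\bar\rho=(p/G)e^{-u}$, this and (14) prove (2).

*The interval $[0,1]$.* Suppose $\bar\rho$, and hence $u$, lies in $\mathcal C^{2+2\alpha}[0,1]$. On $[0,1]$, the last part of (P3), together with (4) and (14), gives

$$|u|_{2+2\alpha}\le C\big(e_0+|f|_{2\alpha}\big)\le C\big(e_0+|\nabla u|_{2\alpha}\big).$$

By interpolation, $|\nabla u|_{2\alpha}\le\varepsilon|u|_{2+2\alpha}+C_\varepsilon\sup_t\|u\|_{L^2}$ for every $\varepsilon>0$. Taking $\varepsilon$ small and using (14), we get $|u|_{2+2\alpha}\le Ce_0\le Ce_0^\lambda$. So (2) holds on $[0,1]$ as well. ∎

## References

[BV] Z. Biro and J. J. L. Velázquez, *Analysis of a free boundary problem arising in bubble dynamics*, SIAM J. Math. Anal. 32 (2000), 142–171.

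[HLY] C. Hao, T. Luo and S. Yang, *Exponential stability of a free boundary problem with spherical symmetry for a gas bubble immersed in a bounded incompressible liquid*, arXiv:2408.15587.

[HZ] A. Haraux and E. Zuazua, *Decay estimates for some semilinear damped hyperbolic problems*, Arch. Rational Mech. Anal. 100 (1988), 191–206.

[KPW] M. Köhne, J. Prüss and M. Wilke, *On quasilinear parabolic evolution equations in weighted $L_p$-spaces*, J. Evol. Equ. 10 (2010), 443–463; arXiv:0909.1480.

[LSU] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

[LW1] C.-C. Lai and M. I. Weinstein, *Free boundary problem for a gas bubble in a liquid, and exponential stability of the manifold of spherically symmetric equilibria*, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2207.04079.

[LW2] C.-C. Lai and M. I. Weinstein, *Thermal relaxation toward equilibrium and periodically pulsating spherical bubbles in an incompressible liquid*, arXiv:2305.03569.

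[P] A. Prosperetti, *The thermal behaviour of oscillating gas bubbles*, J. Fluid Mech. 222 (1991), 587–616.

[V] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202 (2009), no. 950.
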